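\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\height}{ht}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\x}{\underline x}
\newcommand{\y}{\underline y}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Parametric Decomposition of a Single Power and Sequentially Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a finitely generated module of dimension $d$ over a Noetherian local ring $(R,\m)$, and let $\q=(x_1,\ldots,x_d)$ be generated by a good system of parameters. Cuong and Truong showed that $M$ is sequentially Cohen-Macaulay exactly when
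$$\q^nM=\bigcap_{\alpha_i\geqslant1,\ \sum\alpha_i=d+n-1}(x_1^{\alpha_1},\ldots,x_d^{\alpha_d})M$$
for all $n$. When $R$ is a quotient of a Cohen-Macaulay ring, we prove that one exponent $n\geqslant N$ is enough, where $N$ does not depend on the parameters. For parameters in $\m^N$ the exponents $n\leqslant d$ are enough. The bound has to depend on $M$: every finite set of positive integers containing $1$ is the set of exponents at which the equality holds in some complete local domain. Over an arbitrary Noetherian local ring we show that infinitely many exponents suffice, also for filter-regular parameters, and we characterize the sequences for which all powers decompose.
\end{abstract}

\section{Introduction}
In this paper $(R,\m)$ is a commutative Noetherian local ring and $M$ is a finitely generated $R$-module of dimension $d\geqslant1$. For a sequence $\x=x_1,\ldots,x_r$ in $\m$, usually a system of parameters of $M$, put $\q=(x_1,\ldots,x_r)$, $\q(\alpha)=(x_1^{\alpha_1},\ldots,x_r^{\alpha_r})$ and
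$$\Lambda_{r,n}=\{\alpha\in\mathbb Z^r\mid \alpha_i\geqslant1\text{ for all }i,\ \alpha_1+\cdots+\alpha_r=r+n-1\}.$$
We are concerned with the equalities
\begin{equation}\tag{$P_n$}
\q^nM=\bigcap_{\alpha\in\Lambda_{r,n}}\q(\alpha)M.
\end{equation}
The inclusion $\subseteq$ is always true, and so is $(P_1)$. If $(P_n)$ holds for every $n$, then $\x$ is said to have the {\it property of parametric decomposition}. Regular sequences have this property by Heinzer, Ratliff and Shah \cite{HRS}. Goto and Shimoda proved the converse for sequences of non-zerodivisors \cite{GS1}, and determined the rings in which all systems of parameters have the property \cite{GS2}. To state the result closest to ours, let $H^0_\m(M)=D_0\subset D_1\subset\ldots\subset D_t=M$ be the {\it dimension filtration}, in which $D_{i-1}$ is the largest submodule of $D_i$ of smaller dimension. Put $d_0=0$ and $d_i=\dim D_i$ for $i\geqslant 1$. One calls $M$ {\it sequentially Cohen-Macaulay} when all $D_i/D_{i-1}$ are Cohen-Macaulay. A system of parameters is {\it good} \cite{CC} if $D_i\cap(x_{d_i+1},\ldots,x_d)M=0$ for all $i<t$, and {\it distinguished} \cite{Sch} if it satisfies the weaker condition $(x_{d_i+1},\ldots,x_d)D_i=0$ for all $i<t$. Cuong and Truong \cite[Theorem 1.1]{CT} proved that $M$ is sequentially Cohen-Macaulay if and only if one, equivalently every, good system of parameters satisfies $(P_n)$ for all $n$. Later characterizations by distinguished parameters use other data, such as Hilbert coefficients \cite{CGT} or the index of reducibility \cite{T}.

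The argument of \cite{CT} passes through all powers of $\q$ and ends with Krull's Intersection Theorem. We ask how many of these equalities are needed. It turns out that a single one is enough, at an exponent which can be fixed before the parameters are chosen. Recall that a local ring is {\it unmixed} if all associated primes of its completion have the same dimension. The hypothesis of our main result holds for every $M$ when $R$ is a homomorphic image of a Cohen-Macaulay local ring.

\begin{theorem}\label{main}
Assume that $R/\p$ is unmixed for all $\p\in\Ass M$. Then there is an integer $N$, depending only on $M$, for which the following statements are equivalent:

\noindent (i) $M$ is sequentially Cohen-Macaulay.

\noindent (ii) Every distinguished system of parameters satisfies $(P_n)$ for all $n$.

\noindent (iii) Some distinguished system of parameters satisfies $(P_n)$ for one $n\geqslant N$.

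\noindent (iv) Some distinguished system of parameters contained in $\m^N$ satisfies $(P_n)$ for all $n\leqslant d$.

\noindent (v) Every good system of parameters satisfies $(P_n)$ for at least one $n\geqslant2$, which may depend on the system.
\end{theorem}

The new assertions are that each of (iii), (iv), (v) implies (i). For an arbitrary system of parameters, the conditions in (iii) and (iv) still force $M/D_{t-1}$ to be Cohen-Macaulay (Theorem \ref{top}). The theorem cannot be proved by descending from $(P_n)$ to $(P_{n-1})$, as the following complete list of the possible sets of exponents shows.

\begin{cor}\label{sets}
Let $M$ be as in Theorem \ref{main}. For a distinguished system of parameters $\x$, let $\Sigma(\x)$ be the set of all $n\geqslant1$ for which $(P_n)$ holds. Then either every $\Sigma(\x)$ consists of all positive integers, or the sets $\Sigma(\x)$ have a common upper bound. Conversely, for each $d\geqslant2$, every finite set of positive integers containing $1$ is equal to $\Sigma(\x)$ for a system of parameters of a complete local domain of dimension $d$.
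\end{cor}

The uniform bound fails without the unmixedness hypothesis (Example \ref{bad}), but the next theorem needs no such hypothesis. Its second part applies to suitable generators of any parameter ideal, since filter-regular generators always exist. We view $M$ as a $\mathbb Z[X_1,\ldots,X_r]$-module by letting $X_i$ act as $x_i$.

\begin{theorem}\label{general}
Let $R$ be any Noetherian local ring.

\noindent (i) A sequence $x_1,\ldots,x_r$ in $\m$ satisfies $(P_n)$ for all $n$ if and only if $IM\cap JM=(I\cap J)M$ for all monomial ideals $I,J$ of $\mathbb Z[X_1,\ldots,X_r]$.

\noindent (ii) If a distinguished or a filter-regular system of parameters satisfies $(P_n)$ for infinitely many $n$, then $M$ is sequentially Cohen-Macaulay.

\noindent (iii) $M$ is sequentially Cohen-Macaulay if and only if every good system of parameters satisfies $(P_2)$.
\end{theorem}

Section 2 contains the notation and a uniform bound for limit closures, deduced from Huneke's uniform Artin-Rees theorem \cite{Hu}. Theorem \ref{main} and Corollary \ref{sets} are proved in Section 3, where condition (iv) is handled by extending a lemma of Brochard \cite{B}. In Section 4 we prove Theorem \ref{general} and show by examples that the hypotheses of Theorem \ref{main} are needed.

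\section{Preliminaries}
We write $\q_i=(x_1,\ldots,x_i)$, with $\q_0=0$, and denote by $M_{<j}$ the largest submodule of $M$ of dimension less than $j$. Thus $M_{<j}=D_i$ for $d_i<j\leqslant d_{i+1}$. Good systems of parameters exist, and they remain good when their elements are raised to arbitrary positive powers \cite[Section 2]{CT}.

Let $\x$ be distinguished, that is, $x_jM_{<j}=0$ for all $j$. Then $x_1,\ldots,x_{d_i}$ is a distinguished system of parameters of $D_i$. If $\p\in\Ass M$ and $e=\dim R/\p$, then $x_{e+1},\ldots,x_d\in\p$, so $x_1,\ldots,x_e$ is a system of parameters of $R/\p$. Hence
\begin{equation}\label{flag}
x_j\notin\p\quad\text{whenever }\p\in\Ass M\text{ and }\dim R/\p\geqslant j.
\end{equation}
In particular $0:_Mx_j^\infty=M_{<j}$.

Under the hypothesis of Theorem \ref{main}, all associated primes of the completion of $D_i/D_{i-1}$ have dimension $d_i$. So in that case the modules $\widehat{D_i}$ form the dimension filtration of $\widehat M$. We shall also use the standard fact that, for a submodule $D$ of $M$ and an ideal $\mathfrak b$ generated by an $M/D$-regular sequence,
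\begin{equation}\label{tor}
\mathfrak b^nM\cap D=\mathfrak b^nD\quad\text{for all }n\geqslant1.
\end{equation}
The first lemma is the concluding step of the proof of \cite[Theorem 1.1]{CT}.

\begin{lem}\label{depth}
Each of the following conditions implies that $M$ is sequentially Cohen-Macaulay.

\noindent (i) $\depth M/M_{<j}\geqslant j$ for $j=1,\ldots,d$.

\noindent (ii) There is a distinguished system of parameters with $\q_iM:x_j^\infty=\q_iM+M_{<j}$ for all $1\leqslant i<j\leqslant d$.
\end{lem}
\begin{proof}
Under (i) we have $\depth M/D_{i-1}\geqslant d_i$ for all $i\geqslant 1$. The exact sequences $0\to D_i/D_{i-1}\to M/D_{i-1}\to M/D_i\to0$ then give $\depth D_i/D_{i-1}\geqslant d_i$.

Assume (ii), and note that the equality also holds for $i=0$. Let $0\leqslant i<j$ and $x_{i+1}w\in\q_iM+M_{<j}$. Then $x_{i+1}x_jw\in\q_iM$, so $x_jw\in\q_iM+M_{<i+1}$ and $x_j^2w\in\q_iM$. Hence $w\in\q_iM+M_{<j}$. Thus $x_1,\ldots,x_j$ is $M/M_{<j}$-regular, and (i) holds.
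\end{proof}

Now let $\x=x_1,\ldots,x_r$ be any sequence in $\m$. We order $\mathbb N^r$ componentwise, write $\varepsilon_i$ for the unit vectors, and put $\one=(1,\ldots,1)$, $|a|=\sum a_i$ and $x^a=\prod x_i^{a_i}$. Then $\Lambda_{r,n}=\{a+\one\mid a\in\mathbb N^r,\ |a|=n-1\}$. Set
$$U_a=\q(a+\one)M:_Mx^a,\qquad U=U(\x)=\bigcup_{a\in\mathbb N^r}U_a .$$
We have $\q M=U_0\subseteq U_a\subseteq U_b$ for $a\leqslant b$. The submodule $U$ is the {\it limit closure} of $\x$; see \cite{CQ}, \cite{MQS} for its relation to unmixedness and to Cohen-Macaulayness. It is the kernel of the natural map $M\to H^r_\q(M)=\varinjlim M/\q(a+\one)M$. Since $x^c\in\q(a+\one)$ unless $c\leqslant a$, we have
\begin{equation}\label{coef}
\sum_{|c|=|a|}x^cm_c\in\q(a+\one)M\quad\Longrightarrow\quad m_a\in U_a .
\end{equation}

\begin{lem}\label{basic}
(i) If $(P_n)$ holds and $|a|=n-1$, then $x^aU_a\subseteq\q^nM$.

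\noindent (ii) Let $D$ be a proper submodule of $M$ with $H^r_\q(D)=0$. If $U\subseteq\q M+D$, then $\x$ is an $M/D$-regular sequence.
\end{lem}
\begin{proof}
(i) The module $x^aU_a$ lies in $\q(a+\one)M$ by definition. For any other $b$ with $|b|=n-1$ it lies in $\q(b+\one)M$, because $x^a\in\q(b+\one)$.

(ii) The map $H^r_\q(M)\to H^r_\q(M/D)$ is injective, so $U$ is the inverse image of the limit closure of $\x$ in $M/D$. We may therefore assume that $D=0$ and $U=\q M$. If $\sum_{|c|=j}x^cm_c\in\q^{j+1}M$, then \eqref{coef} shows that all $m_c$ lie in $\q M$. So $\x$ is quasi-regular on $M$, hence regular by \cite[Theorem 16.3]{Ma}.
\end{proof}

Several proofs will take place in the following situation.

\medskip
\noindent (G)\quad {\it $R$ is a complete Gorenstein ring of dimension $d$, and the systems of parameters considered are systems of parameters of $R$.}
\medskip

To reach it, pass to the completion, which does not affect $(P_n)$. By Cohen's Structure Theorem we can fix a complete Gorenstein local ring $(S,\mathfrak n)$ of dimension $d$ with $S/\mathfrak a\cong\widehat R/\Ann\widehat M$ for some ideal $\mathfrak a$. A system of parameters of $M$ in $\m^h$ lifts to a system of parameters of $S$ in $\mathfrak n^h$: choose lifts in $\mathfrak n^h$ and correct them successively by elements of $\mathfrak a\cap\mathfrak n^h$, using prime avoidance. Note that $S$ does not depend on the parameters.

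In situation (G), put $(-)^*=\Hom_R(-,R)$. A finite set of generators of $M^*$ defines a map $\pi:M\to F$ to a free module. Its kernel is $M_{<d}$. Indeed, $F_{<d}=0$, and $\pi$ is injective at each minimal prime $\p$ of $R$, since $R_\p$ is Artinian Gorenstein.

We need the uniform Artin-Rees theorem \cite[Theorem 4.12]{Hu}: {\it if $E'\subseteq E$ are finitely generated modules over a Noetherian local ring, there is an integer $k\geqslant 0$ such that $I^nE\cap E'\subseteq I^{n-k}E'$ for all ideals $I$ and all $n\geqslant k$.} It implies that all limit closures are reached at the same step.

\begin{lem}\label{uniform}
In situation (G) there is an integer $k$ such that
$$U=U_{k\one}=\pi^{-1}(\q F)$$
for every system of parameters $\x$.
\end{lem}
\begin{proof}
Take a finite free presentation $F_1\xrightarrow{\rho}F_0\to M\to0$. Choose $k$ such that $I^{k+1}F_1^*\cap\im\rho^*\subseteq I\im\rho^*$ for all ideals $I$. As $\x$ is $R$-regular, $\q(a+\one):_Rx^a=\q$ for all $a$. So $U_{k\one}\subseteq U\subseteq\pi^{-1}(\q F)$.

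Let $w\in\pi^{-1}(\q F)$, and put $Q=(x_1^{k+1},\ldots,x_d^{k+1})$. Consider any homomorphism $\theta:M\to R/Q$, and lift it to $\tilde\theta\in F_0^*$. Then
$$\tilde\theta\rho\in QF_1^*\cap\im\rho^*\subseteq\q\im\rho^*,$$
so $\tilde\theta\rho=\eta\rho$ for some $\eta\in\q F_0^*$. The map $\tilde\theta-\eta$ induces an element of $M^*$, and every element of $M^*$ sends $w$ into $\q$. Hence $\theta(w)\in\q/Q$, and therefore $\theta(x^{k\one}w)=0$. Since $R/Q$ is Artinian Gorenstein, the maps $\theta$ separate the elements of $M/QM$. Thus $x^{k\one}w\in QM$, that is, $w\in U_{k\one}$.
\end{proof}

\section{Proof of Theorem 1.1}
We begin with two lemmas which supply the criteria for Cohen-Macaulayness. In the first, saturating the $\q$-adic filtration allows one inclusion to be used repeatedly, in place of the equalities $(P_n)$ for successive $n$.

\begin{lem}\label{saturate}
In situation (G), suppose that $x^aU\subseteq\q^{|a|+1}M$ for some $a\in\mathbb N^d$. Then $M/M_{<d}$ is Cohen-Macaulay.
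\end{lem}
\begin{proof}
For $j\geqslant1$ consider the submodule
$$L_j=\{w\in M\mid x^bw\in\q^{|b|+j}M\text{ for some }b\in\mathbb N^d\}.$$
Then $\q L_j\subseteq L_{j+1}$, and $x^bw\in L_{|b|+j}$ implies $w\in L_j$. By hypothesis $U\subseteq L_1$.

Let $w\in L_j$ and write $x^bw=\sum_{|c|=|b|+j}x^cm_c$. If $c\not\geqslant b$, then $x^b\in\q(c+\one)$, so $m_c\in U\subseteq L_1$ by \eqref{coef}. It follows that
$$x^b\Big(w-\sum_{c\geqslant b}x^{c-b}m_c\Big)\in\q^{|b|+j}L_1\subseteq L_{|b|+j+1}.$$
Hence $L_j\subseteq\q M+L_{j+1}$, and so $U\subseteq\q M+L_j$ for all $j$.

Since $\gr_\q(R)$ is a polynomial ring over $R/\q$ in the initial forms of the $x_i$, we have $\pi(L_j)\subseteq\q^jF$. The Artin-Rees Lemma now gives $L_j\subseteq\q M+M_{<d}$ for large $j$. Thus $U\subseteq\q M+M_{<d}$, and Lemma \ref{basic}(ii) applies.
\end{proof}

Brochard \cite[Lemma 2.1]{B} proved the next statement, without the summand $U(\x)$, under the assumption that every relation $\sum x_im_i=0$ has all its coefficients in $\q M$. We follow his induction on minors, written here in the Koszul complex. The new point is that the conditions $(P_n)$ allow the error term to grow at each step while remaining in the limit closure.

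\begin{lem}\label{det}
Let $\x$ and $\y$ be sequences of $d$ elements of $\m$ with $x_i=\sum_jc_{ij}y_j$, and let $\Delta=\det(c_{ij})$. If $\x$ satisfies $(P_n)$ for all $n\leqslant d$, then
$$\q M:_M\Delta\subseteq(\y)M+U(\x).$$
\end{lem}
\begin{proof}
Put $a(i)=\varepsilon_1+\cdots+\varepsilon_i$ and $V_i=U_{a(i)}$ for $0\leqslant i\leqslant d$. For $i<d$ put
$$W_i=\q(a(i+1)+\one)M:_Mx^{a(i)}.$$
Then $W_i:_Mx_{i+1}=V_{i+1}$, and $x_jM\subseteq W_i$ for $j\neq i+1$. By $(P_{i+1})$ and Lemma \ref{basic}(i),
$$x^{a(i)}V_i\subseteq\q^{i+1}M\subseteq x^{a(i+1)}M+\q(a(i+1)+\one)M.$$
Therefore $V_i\subseteq x_{i+1}M+W_i$.

Let $(K,\partial)$ be the Koszul algebra of $\y$ over $R$, with generators $f_j$ such that $\partial f_j=y_j$. Put $z_i=\sum_jc_{ij}f_j$, so that $\partial z_i=x_i$. Let $\zeta_i=z_{i+1}\wedge\cdots\wedge z_d$, with $\zeta_d=1$. Given $w\in\q M:\Delta$, we show by induction on $i$ that
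$$\zeta_i\otimes w\in\partial(K\otimes M)+K\otimes V_i.$$
This is true for $i=0$, because $\zeta_0=\Delta f_1\wedge\cdots\wedge f_d$. If it is true for some $i<d$, there are $\beta,\gamma\in K\otimes M$ with
$$\zeta_i\otimes w\equiv\partial\beta+x_{i+1}\gamma\pmod{K\otimes W_i}.$$
Apply $\partial$. Since $\partial\zeta_i-x_{i+1}\zeta_{i+1}\in(x_{i+2},\ldots,x_d)K$, we obtain
$$x_{i+1}(\zeta_{i+1}\otimes w-\partial\gamma)\in K\otimes W_i.$$
As $K$ is free, $\zeta_{i+1}\otimes w-\partial\gamma\in K\otimes V_{i+1}$. This completes the induction, and the case $i=d$ says that $w\in(\y)M+V_d$.
\end{proof}

The following theorem involves no assumption on the ring or on the system of parameters.

\begin{theorem}\label{top}
There is an integer $N_0(M)$ such that $\widehat M/(\widehat M)_{<d}$ is Cohen-Macaulay as soon as some system of parameters $\x$ of $M$ satisfies one of the following conditions.

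\noindent (a) $(P_n)$ holds for one $n\geqslant N_0(M)$.

\noindent (b) $\q\subseteq\m^{N_0(M)}$, and $(P_n)$ holds for all $n\leqslant d$.
\end{theorem}
\begin{proof}
We may assume that we are in situation (G). Let $k$ be as in Lemma \ref{uniform}, and fix one system of parameters $\y$. By the Artin-Rees Lemma we can choose $N_0\geqslant dk+1$ with
$$\m^{N_0}\subseteq(y_1^{k+1},\ldots,y_d^{k+1})\quad\text{and}\quad\m^{N_0}F\cap\pi(M)\subseteq(\y)\pi(M).$$

In case (a), take $a\geqslant k\one$ with $|a|=n-1$. Then $U=U_a$, so $x^aU\subseteq\q^nM$ by Lemma \ref{basic}(i). The conclusion follows from Lemma \ref{saturate}.

In case (b), write $x_i=\sum_jb_{ij}y_j^{k+1}$ and put $c_{ij}=b_{ij}y_j^k$. Then $\Delta=\det(b_{ij})(y_1\cdots y_d)^k$. Lemma \ref{uniform} for $\y$ and Cramer's rule give
$$\Delta\,U(\y)\subseteq\det(b_{ij})(y_1^{k+1},\ldots,y_d^{k+1})M\subseteq\q M.$$
Hence, by Lemmas \ref{det} and \ref{uniform},
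$$U(\y)\subseteq(\y)M+\pi^{-1}(\q F)\subseteq(\y)M+M_{<d}.$$
So $\y$ is $M/M_{<d}$-regular by Lemma \ref{basic}(ii).
\end{proof}

One more lemma is needed for condition (v).

\begin{lem}\label{topology}
Let $M$ be as in Theorem \ref{main}, let $\x$ be distinguished, and let $1\leqslant i<j\leqslant d$. There is an integer $c$ such that $\q_i^hM:x_j^\infty\subseteq\q_i^{h-c}M+M_{<j}$ for all $h\geqslant c$.
\end{lem}
\begin{proof}
We use induction on $d$. Since the dimension filtration commutes with completion, we may assume (G). Put $D=M_{<d}$, and let $w\in\q_i^hM:x_j^\infty$ with $h$ large. The element $x_j$ is regular on $F/\q_i^hF$, so $\pi(w)\in\q_i^hF$. By the Artin-Rees Lemma there are $c_1,c_2$, independent of $h$ and $w$, such that $w=w'+v$ with $w'\in\q_i^{h-c_1}M$ and $v\in D$, and such that
$$x_j^lv\in\q_i^{h-c_1}M\cap D\subseteq\q_i^{h-c_2}D\quad\text{for large }l.$$
If $D=M_{<j}$ we are done. Otherwise $\dim D\geqslant j$ and $D_{<j}=M_{<j}$, and we apply the inductive hypothesis to $D$.
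\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=\max\{N_0(D_1),\ldots,N_0(D_t)\}$.

\noindent $(i)\Rightarrow(ii)$. Let $\x$ be distinguished, $i<t$ and $\mathfrak b=(x_{d_i+1},\ldots,x_d)$. For $l>i$ we have $\mathfrak bD_l=(x_{d_i+1},\ldots,x_{d_l})D_l$, and these elements form a $D_l/D_{l-1}$-regular sequence. By \eqref{tor}, $\mathfrak bD_l\cap D_{l-1}=\mathfrak bD_{l-1}$. Hence $\mathfrak bM\cap D_i=\mathfrak bD_i=0$. Thus $\x$ is good, and (ii) follows from \cite[Theorem 1.1]{CT}.

\noindent $(ii)\Rightarrow(iii),(iv),(v)$. These hold because good systems of parameters are distinguished and exist in every power of $\m$.

\noindent $(iii)\Rightarrow(i)$ and $(iv)\Rightarrow(i)$. We use induction on $t$. Let $\x$ be the given system, $D=D_{t-1}$ and $e=d_{t-1}$. Since $\widehat D=(\widehat M)_{<d}$, Theorem \ref{top} shows that $M/D$ is Cohen-Macaulay. This settles the case $t=1$. For $t>1$ it suffices to prove, for each fixed $n$, that $(P_n)$ for $\x$ on $M$ implies $(P_n)$ for $x_1,\ldots,x_e$ on $D$.

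Let $u\in(x_1^{\beta_1},\ldots,x_e^{\beta_e})D$ for all $\beta\in\Lambda_{e,n}$. For each $\alpha\in\Lambda_{d,n}$ there is $\beta\in\Lambda_{e,n}$ with $\beta\geqslant(\alpha_1,\ldots,\alpha_e)$, so $u\in\q(\alpha)M$. By $(P_n)$ and \eqref{tor},
$$u\in\q^nM\cap D=\q^nD=\q_e^nD,$$
where the last equality holds because $\x$ is distinguished.

\noindent $(v)\Rightarrow(i)$. By the implication $(iii)\Rightarrow(i)$, we may assume that all the exponents provided by (v) are less than $N$. Let $\x$ be good. Fix $1\leqslant i<j\leqslant d$, and put $z=x_j$ and $J=(x_1^{\beta_1},\ldots,x_i^{\beta_i})$, where the $\beta$'s are any positive integers. We claim that
\begin{equation}\label{square}
JM:z^\infty\subseteq JM+(J^2M:z^\infty).
\end{equation}
Suppose that $z^hw\in JM$, where $h\geqslant 1$. Consider the good system of parameters obtained from $\x$ by using the exponents $\beta_1,\ldots,\beta_i$ in the first $i$ places, $h$ in the $j$-th place, and $l$ elsewhere. There is one $n\geqslant2$ such that $(P_n)$ holds for infinitely many $l$. For these $l$, Lemma \ref{basic}(i) with $a=(n-1)\varepsilon_j$ gives $z^{h(n-1)}w\in(J,z^h)^nM+\m^lM$. By Krull's Intersection Theorem,
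$$z^{h(n-1)}w\in(J,z^h)^nM\subseteq z^{h(n-1)}(J,z^h)M+J^2M.$$
So $w\in z^hM+JM+(J^2M:z^\infty)$. This is true for all large $h$, and \eqref{square} follows.

Now $J^2$ is contained in the ideal obtained from $J$ by doubling any one of the exponents. Starting with $J=\q_i$ and applying \eqref{square} repeatedly, we get
$$\q_iM:z^\infty\subseteq\q_iM+(\q_i^hM:z^\infty)\quad\text{for all }h.$$
By Lemma \ref{topology}, $\q_iM:x_j^\infty=\q_iM+M_{<j}$. Lemma \ref{depth}(ii) finishes the proof.
\end{proof}

For the corollary, let $\kappa$ be a field and $A=\kappa[[x_1,\ldots,x_d]]$, with maximal ideal $\q$. Whether an $A$-module $E$ satisfies $(P_n)$ depends only on $E/\q^nE$, and a finite direct sum satisfies $(P_n)$ if and only if each summand does. Moreover, all $(P_n)$ hold for the completion of a finitely generated $\mathbb Z^d$-graded $\kappa[x_1,\ldots,x_d]$-module $E$ generated in degree $0$. Indeed, for a monomial ideal $I$, the module $IE$ is the sum of the components $E_a$ with $x^a\in I$.

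\begin{proof}[Proof of Corollary \ref{sets}]
The first assertion is contained in Theorem \ref{main}. Let $\Sigma$ be a finite set containing $1$, with largest element $h$.

{\it A module which fails at one exponent only.} For $m\geqslant2$ let
$$C_m=A/(\q^m+(x_1^{m-1}-x_1^{m-2}x_2)).$$
It satisfies $(P_n)$ for $n<m$, since then $C_m/\q^nC_m=A/\q^n$. The class of $x_1^{m-1}$ is non-zero and lies in $\q(\alpha)C_m$ for all $\alpha\in\Lambda_{d,m}$, because $\alpha_1\leqslant m-1$ or $\alpha_2=1$. So $(P_m)$ fails. Now let $n>m$. The monomials of degree less than $m$, other than $x_1^{m-2}x_2$, form a basis of $C_m$. View the coordinates in this basis as linear forms on $A$. The coordinate of $x^a\neq x_1^{m-1}$ is the coefficient of $x^a$, and it vanishes on $\q(\alpha)$ if $\alpha\geqslant a+\one$. The coordinate of $x_1^{m-1}$ is the sum of the coefficients of $x_1^{m-1}$ and $x_1^{m-2}x_2$, and it vanishes on $\q(\alpha)$ if $\alpha\geqslant(m,2,1,\ldots,1)$. In each case there is such an $\alpha$ in $\Lambda_{d,n}$. Hence $\bigcap_\alpha\q(\alpha)C_m=0$, and $(P_n)$ holds.

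{\it A torsion-free module.} Let $C$ be the direct sum of the $C_m$ with $m\leqslant h$ and $m\notin\Sigma$, presented by $\varphi:A^b\to A^{b'}$. Let $T_1$ be the cokernel of
$$(\varphi,x_1^h,x_2^h):A^b\longrightarrow A^{b'}\oplus A^b\oplus A^b.$$
It has projective dimension at most one and is free at all primes of height at most one, so it is torsion-free. Modulo $\q^h$ it is isomorphic to $C\oplus A^{2b}$. Let $T_2$ be the ideal $(x_1^h,x_2)$. Modulo $\q^h$ this module is isomorphic to $A\oplus A/(x_2)$, so it satisfies $(P_n)$ for $n\leqslant h$. For $n>h$ both $x_1^{n-1}$ and $x_2$ belong to $T_2$. Their product then lies in $\q(\alpha)T_2$ for all $\alpha\in\Lambda_{d,n}$, but not in $\q^nT_2\subseteq\q^{n+1}$. Thus $T=T_1\oplus T_2$ satisfies $(P_n)$ exactly for $n\in\Sigma$.

{\it A domain.} Let $s$ be the rank of $T$. The domain $B=A[Y]/(Y^{s+1}-x_1)$ is of the form $A\oplus G$ with $G$ free of rank $s$. Embed $T$ in $G$ and choose $0\neq c\in A$ with $cG\subseteq T$. Then $(cT)^2\subseteq c^2B\subseteq A\oplus cT$, so $R=A\oplus cT$ is a subring of $B$. It is a complete local domain with system of parameters $\x$, and $R\cong A\oplus T$ as an $A$-module. Hence $\Sigma(\x)=\Sigma$.
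\end{proof}

\section{Arbitrary local rings and sequences}
We keep the notation $U_a$ for an arbitrary sequence $\x=x_1,\ldots,x_r$ in $\m$. The first two parts of Theorem \ref{general} rest on the following lemma.

\begin{lem}\label{lattice}
Let $h\geqslant0$, and suppose that $x^aU_a\subseteq\q^{|a|+1}M$ whenever $|a|\geqslant h$. Then $IM\cap JM\cap\q^hM\subseteq(I\cap J)M$ for all monomial ideals $I,J$ of $\mathbb Z[X_1,\ldots,X_r]$.
\end{lem}
\begin{proof}
Let $j\geqslant h$ and $u=\sum_{|a|=j}x^am_a\in IM\cap JM$. If $X^a\notin I\cap J$, then one of $I,J$ is contained in $(X_1^{a_1+1},\ldots,X_r^{a_r+1})$. By \eqref{coef} we get $m_a\in U_a$, so $x^am_a\in\q^{j+1}M$. Therefore
$$IM\cap JM\cap\q^jM\subseteq(I\cap J)M+(IM\cap JM\cap\q^{j+1}M).$$
Iterate this inclusion and apply Krull's Intersection Theorem.
\end{proof}

Recall that a system of parameters is {\it filter-regular} if $(\q_{j-1}M:x_j)/\q_{j-1}M$ has finite length for all $j$. Such a system also satisfies \eqref{flag}. Indeed, suppose that $x_j\in\p\in\Ass M$ and $\dim R/\p\geqslant j$. A prime $\mathfrak P$ minimal over $\p+\q_{j-1}$ has $\height(\mathfrak P/\p)\leqslant j-1$, so $\mathfrak P\neq\m$. Then $x_1,\ldots,x_j$ is $M_{\mathfrak P}$-regular, contradicting $\depth M_{\mathfrak P}\leqslant\height(\mathfrak P/\p)$.

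\begin{proof}[Proof of Theorem \ref{general}]
(i) If all $(P_n)$ hold, apply Lemma \ref{basic}(i) and Lemma \ref{lattice} with $h=0$. The converse follows from the identity $(X_1,\ldots,X_r)^n=\bigcap_{\alpha\in\Lambda_{r,n}}(X_1^{\alpha_1},\ldots,X_r^{\alpha_r})$.

(ii) Let $E_j$ be the image of $\sum_{|a|=j}x^aU_a$ in $\q^jM/\q^{j+1}M$. Since the $U_a$ increase with $a$, the sum $\bigoplus E_j$ is a graded $\gr_\q(R)$-submodule of $\gr_\q(M)$. It is finitely generated, and by Lemma \ref{basic}(i) it vanishes in infinitely many degrees. So it vanishes in all large degrees, and Lemma \ref{lattice} applies for some $h$.

Fix $1\leqslant j\leqslant d$, and put $y=x_1\cdots x_j$ and $D=0:_My^\infty$. By \eqref{flag}, $D\subseteq M_{<j}$. If $w\in U(x_1,\ldots,x_j)$, then for large $k$ Lemma \ref{lattice} gives
$$y^kw\in y^kM\cap(x_1^{k+1},\ldots,x_j^{k+1})M\subseteq y^k\q_jM.$$
Hence $w\in\q_jM+D$. Also $H^j_{\q_j}(D)=0$, being a quotient of $D_y=0$. By Lemma \ref{basic}(ii), $\depth M/D\geqslant j$. Then $M/D$ has no non-zero submodule of dimension less than $j$, so $D=M_{<j}$. Now apply Lemma \ref{depth}(i).

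(iii) The condition is necessary by \cite[Theorem 1.1]{CT}. Conversely, let $\x$ be good and $1\leqslant i<j\leqslant d$. Put $L=M/\q_{i-1}M$, $y=x_i$, $z=x_j$, and $Z(a,b)=y^aL\cap z^bL$ for $a,b\geqslant1$. Consider the system obtained from $\x$ with exponents $1$ in the first $i-1$ places, $a$ in the $i$-th, $b$ in the $j$-th and $l$ elsewhere. Lemma \ref{basic}(i) with $n=2$ gives $Z(a,b)\subseteq(y^a,z^b)^2L+\m^lL$ for all $l$. So each $u\in Z(a,b)$ can be written as $y^{2a}u_1+y^az^bu_2+z^{2b}u_3$. The first term lies in $z^bL$ and the last in $y^aL$, whence
$$Z(a,b)\subseteq y^az^bL+Z(2a,b)+Z(a,2b).$$
By iteration and Krull's Intersection Theorem, $Z(1,b)=yz^bL$. This means that $\q_iM:z^b=x_iM+(\q_{i-1}M:z^b)$. Induction on $i$ yields $\q_iM:x_j^\infty=\q_iM+M_{<j}$, and Lemma \ref{depth}(ii) applies.
\end{proof}

Both examples below use the following remark. If $x_i'\equiv x_i\pmod{\q^{h+1}}$ for all $i$, where $h\geqslant1$, then $\x'$ also generates $\q$. For $n\leqslant h$ and $\alpha\in\Lambda_{d,n}$ the two sequences define the same ideal $\q(\alpha)$, since both ideals contain $\q^n$. Thus $(P_1),\ldots,(P_h)$ are unaffected by such a perturbation.

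\begin{example}\label{three}
The word ``distinguished'' cannot be omitted from Theorem \ref{main}(iii), nor replaced by ``filter-regular''. Let $A=\kappa[[x_1,x_2,x_3]]$ and $M=A\oplus L$, where
$$L=(Ae_1\oplus Ae_2)/\langle x_2x_3e_1,\ x_1x_3e_2,\ x_1x_2(e_1+e_2)\rangle.$$
Then $M$ is the completion of a $\mathbb Z^3$-graded module generated in degree $0$, so $\x$ satisfies all $(P_n)$. The torsion module $L$ has a minimal resolution $0\to A\to A^3\to A^2$, whose left-hand map is $(x_1,x_2,-x_3)$. So $L$ has depth one, and it has projective dimension at most one on the punctured spectrum. Consequently all its associated primes have height one. The dimension filtration of $M$ is thus $0\subset L\subset M$, and $L$ is not Cohen-Macaulay. By prime avoidance, $\x$ can be perturbed as above to a filter-regular system, for any $h$.
\end{example}

\begin{example}\label{bad}
The unmixedness hypothesis is needed for both (iii) and (iv) of Theorem \ref{main}. The ring $S=\kappa[[X,Y,Z]]/(XY,XZ)$ has dimension two and depth one. It is sequentially Cohen-Macaulay, with dimension filtration $0\subset XS\subset S$. By a theorem of Lech \cite{L}, a complete local ring of positive depth containing a field is the completion of a Noetherian local domain. Let $(R,\m)$ be a domain with $\widehat R=S$. It is not sequentially Cohen-Macaulay, and all its systems of parameters are good. Given $h$, take a good system of parameters of $S$ in $\m^hS$, and perturb it as above to a sequence in $R$. We obtain a good system of parameters of $R$ which lies in $\m^h$ and satisfies $(P_n)$ for all $n\leqslant h$.
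\end{example}

One question is not settled here. For $d=2$, condition (iv) of Theorem \ref{main} asks only for $(P_2)$. We do not know whether, for $d\geqslant3$, the equality $(P_2)$ for a single distinguished system of parameters in a sufficiently high power of $\m$ already implies that $M$ is sequentially Cohen-Macaulay.

\end{document}
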